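\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rN}{\mathbb{R}^N}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{\bf\Large A damped oscillator approach to the critical exponents of weighted Pucci equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
We give a short proof of the classification of the regular positive radial solutions of $\M^\pm_{\lambda,\Lambda}(D^2u)+|x|^au^p=0$, which is due to Felmer and Quaas for $a=0$ and to Maia, Nornberg and Pacella for $a>-1$. We view the Emden--Fowler transform of a solution as a particle moving in one fixed potential, with a friction governed by a variable dimension. A single energy identity, valid across the changes of concavity, then replaces the study of invariant manifolds and periodic orbits. The two extremal operators are treated at once.

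\medskip
\noindent{\bf Keywords.} Pucci operators; critical exponents; radial solutions; Lyapunov function.

\medskip
\noindent{\bf MSC2020.} 35J60, 35B33, 35B09, 34D05.
\par}

\section{Introduction and main results}

This paper is concerned with the radial solutions of
\begin{equation}\label{P}
\M^\pm_{\lambda,\Lambda}(D^2u)+|x|^au^p=0,\quad u>0\quad\text{in }\Omega,
\end{equation}
where $N\ge3$, $a>-1$, $p>1$ and $0<\lambda<\Lambda$. On a symmetric matrix with eigenvalues $e_i$, the Pucci operators take the values
\[
\M^+_{\lambda,\Lambda}=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,\qquad
\M^-_{\lambda,\Lambda}=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i .
\]
The domain $\Omega$ is either $\rN$ or a ball $B_R$ centered at the origin. In the second case we require
\begin{equation}\label{Dir}
u=0\quad\text{on }\partial B_R .
\end{equation}
By a \emph{solution} we always mean a regular radial solution in the sense of \cite{MNP}: a function $u=u(r)$, $r=|x|$, which is $C^2$ for $r>0$ and $C^1$ up to $r=0$, with $u'(0)=0$. If $u$ solves the equation, then so does its \emph{rescaling} $\gamma u(\gamma^{1/\alpha}r)$ for each $\gamma>0$. Here and below
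\[
\alpha=\frac{2+a}{p-1},\qquad \Nt_+=\frac{\lambda}{\Lambda}(N-1)+1,\qquad \Nt_-=\frac{\Lambda}{\lambda}(N-1)+1 .
\]

Solutions in the whole space are distinguished by their behavior at infinity.

\begin{defin}
A solution $u$ of \eqref{P} in $\rN$ is called
\begin{enumerate}[(i)]
\item \emph{fast decaying} if $r^{\Nt_\pm-2}u(r)$ has a finite positive limit as $r\to\infty$;
\item \emph{slow decaying} if $r^\alpha u(r)$ has a finite positive limit as $r\to\infty$;
\item \emph{pseudo-slow decaying} if $0<\liminf_{r\to\infty}r^\alpha u(r)<\limsup_{r\to\infty}r^\alpha u(r)<\infty$.
\end{enumerate}
\end{defin}

For $a=0$, Felmer and Quaas \cite{FQ} discovered that exactly one exponent admits a fast decaying solution, and that it separates existence in balls from existence in $\rN$. Maia, Nornberg and Pacella \cite{MNP} gave a second proof, which covers all $a>-1$ and enlarges the known range of slow decay for $\M^-$. To state their results, set
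\[
p^{s,a}_\pm=\frac{\Nt_\pm+a}{\Nt_\pm-2},\qquad
p^{p,a}_\pm=\frac{\Nt_\pm+2+2a}{\Nt_\pm-2},\qquad
p^a_\Delta=\frac{N+2+2a}{N-2}.
\]
Our aim is to give a simpler proof of the following two statements, which are Theorems 1.3 and 1.4 of \cite{MNP}.

\begin{theorem}[The operator $\M^+$]\label{Th+}
Let $\Nt_+>2$. There is an exponent $p^*_{a+}$ with
\[
\max\{p^{s,a}_+,p^a_\Delta\}<p^*_{a+}<p^{p,a}_+
\]
such that for $p\ge p^*_{a+}$ equation \eqref{P} has exactly one solution $U$ in $\rN$ up to rescaling, and:
\begin{enumerate}[(i)]
\item for $1<p<p^*_{a+}$ there is no solution in $\rN$, and \eqref{P}, \eqref{Dir} has exactly one solution in each ball;
\item for $p=p^*_{a+}$, $U$ is fast decaying;
\item for $p^*_{a+}<p\le p^{p,a}_+$, $U$ is pseudo-slow decaying;
\item for $p>p^{p,a}_+$, $U$ is slow decaying;
\item for $p\ge p^*_{a+}$, problem \eqref{P}, \eqref{Dir} has no solution in any ball.
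\end{enumerate}
\end{theorem}

\begin{theorem}[The operator $\M^-$]\label{Th-}
There are $\varepsilon>0$ and an exponent $p^*_{a-}$ with
\[
p^{p,a}_-<p^*_{a-}<p^a_\Delta
\]
such that for $p\ge p^*_{a-}$ equation \eqref{P} has exactly one solution $U$ in $\rN$ up to rescaling, and:
\begin{enumerate}[(i)]
\item for $1<p<p^*_{a-}$ there is no solution in $\rN$, and \eqref{P}, \eqref{Dir} has exactly one solution in each ball;
\item for $p=p^*_{a-}$, $U$ is fast decaying;
\item for $p^*_{a-}<p\le p^a_\Delta-\varepsilon$, $U$ is slow or pseudo-slow decaying;
\item for $p>p^a_\Delta-\varepsilon$, $U$ is slow decaying;
\item for $p\ge p^*_{a-}$, problem \eqref{P}, \eqref{Dir} has no solution in any ball.
\end{enumerate}
\end{theorem}

The difficulty is that $u$ obeys a semilinear equation in dimension $N$ where it is concave, obeys another one in dimension $\Nt_\pm$ where it is convex, and may switch between the two infinitely often. In \cite{FQ} this is handled by a phase plane analysis together with the Coffman--Kolodner method of differentiating the solution with respect to $p$. In \cite{MNP} the equation is turned into a piecewise quadratic system, following \cite{BVG}. That proof linearizes at four stationary points, treats two nonhyperbolic cases separately, and uses the stable manifold theorem, Dulac's criterion and the Poincar\'e--Bendixson theorem. Pacella and Stolnicki \cite{PS1,PS2} developed the same method to treat $N=2$ and to sharpen the bounds on the critical exponents.

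None of these tools is needed here. Our starting point is that $v(t)=r^\alpha u(r)$, $t=\ln r$, solves
\[
\ddot v+(d-2-2\alpha)\,\dot v+G'(v)=0,
\]
where $G$ does not depend on the concavity of $u$, and $d=d(v,\dot v)$ always lies between $N$ and $\Nt_\pm$. Thus the switching affects only the friction. The energy $\frac12\dot v^2+G(v)$ then yields the ranges of slow decay. It also yields the strict bounds involving $p^a_\Delta$ and $p^{p,a}_\pm$, through the identity
\begin{equation}\label{mean}
p^*_{a\pm}=\frac{N^*+2+2a}{N^*-2},\qquad N^*=\frac{\int_\real d\,\dot v^2\rmd t}{\int_\real\dot v^2\rmd t},
\end{equation}
in which $v$ corresponds to the fast decaying solution.

Several ingredients come from earlier work. The use of $v$ for this problem, and the plan of partitioning the exponents according to the behavior of the solution, go back to \cite{FQ}, where energy-like functions also appear. Energies of the semilinear equation, applied where $u$ is convex, are used in \cite[Section 2]{BGLP}, \cite[Lemma 2.1]{GIL} and \cite[Appendix]{MNP}; the first of these gives a different integral identity for the critical exponents. Building a potential by freezing the velocity at zero is a classical device in the theory of oscillations, but I have not seen it applied to \eqref{P}. Finally, the idea of comparing two exponents at equal values of $-ru'/u$ is taken from \cite[Proposition 4.2 and Corollary 4.3]{MNP}. We reduce that comparison to one scalar differential identity.

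Apart from basic ODE theory, the proof is self-contained. The results of \cite{MNP} on singular solutions and exterior domains are separate statements and are not considered here.

In Section \ref{s2} we derive the oscillator and an a priori bound. Section \ref{s3} describes the possible behaviors of a solution. In Section \ref{s4} we obtain the critical exponent and deduce both theorems.

\section{The associated oscillator}\label{s2}

We fix one of the two operators and write $\Nt,p^s,p^p,p_\Delta$ for $\Nt_\pm,p^{s,a}_\pm,p^{p,a}_\pm,p^a_\Delta$. Let $\kappa=\lambda/\Lambda$ for $\M^+$ and $\kappa=\Lambda/\lambda$ for $\M^-$. Then $\Nt-1=\kappa(N-1)$, $\Nt>2$, $\Nt\ne N$ and $1<p^s<p^p$. Set
\[
h(s)=s\quad\text{for }s\le0,\qquad h(s)=\kappa s\quad\text{for }s>0 .
\]
This function is Lipschitz, strictly increasing and positively homogeneous.

\subsection{Regular solutions}

The eigenvalues of $D^2u$ are $u''$ and, with multiplicity $N-1$, $u'/r$. So \eqref{P} forces $u''<0$ at every $r>0$ where $u'\ge0$. It follows that $u'<0$ for $r>0$. Indeed, if $u'(r_1)\ge0$, the maximum of $u'$ over $[0,r_1]$ would be attained at a positive radius, where $u'\ge0$ and $u''\ge0$. Therefore, after dividing $u$ by $\lambda^{1/(p-1)}$ for $\M^+$, or by $\Lambda^{1/(p-1)}$ for $\M^-$, equation \eqref{P} becomes
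\begin{equation}\label{ODE}
u''=h\Big(-\frac{N-1}{r}\,u'-r^au^p\Big),\qquad u>0,\qquad u'(0)=0 .
\end{equation}
Conversely, solutions of \eqref{ODE} have $u'<0$ by the same argument, so they give solutions of \eqref{P}.

\begin{lem}\label{IVP}
Problem \eqref{ODE} has a unique maximal solution $u_p$ with $u_p(0)=1$, defined on an interval $[0,R_p)$. It satisfies $u_p''<0$ for small $r>0$, and
\begin{equation}\label{origin}
\lim_{r\to0}\frac{-u_p'(r)}{r^{1+a}}=\frac1{N+a}.
\end{equation}
For each $r>0$ the set $\{p:R_p>r\}$ is open, and $(u_p(r),u_p'(r))$ is continuous in $p$ on it. The set $\C=\{p>1:R_p<\infty\}$ is open as well, and $u_p(R_p)=0$ for $p\in\C$.
\end{lem}

\begin{proof}
We claim that a solution has $u''<0$ on any interval $(0,\rho]$ on which $(1+a)u+pru'>0$. The function $\psi=-(N-1)u'-r^{1+a}u^p$ has the sign of $u''$. At a zero of $\psi$ in $(0,\rho]$ we thus have $\psi'=-(r^{1+a}u^p)'<0$. So $\psi(r_1)\ge0$ with $r_1\le\rho$ would give $\psi>0$ on $(0,r_1)$, and then $u'>0$ there. This proves the claim, for every $\kappa>0$, including $\kappa=1$.

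Since $a>-1$, the claim shows that near the origin the solutions do not depend on $\kappa$. Those with $u(0)=1$ therefore solve
\[
u(r)=1-\int_0^rs^{1-N}\int_0^sy^{N-1+a}u(y)^p\rmd y\rmd s .
\]
For all small $\rho$, locally uniformly in $p$, the right-hand side is a contraction of $C([0,\rho];[\frac12,1])$ which depends continuously on $p$. Its fixed point satisfies \eqref{origin} and $|u'|\le r^{1+a}/(N+a)$. After reducing $\rho$, the claim with $\kappa=1$ shows that it is concave, so it solves \eqref{ODE} on $(0,\rho]$.

For $r\ge\rho$ we write $|u|^{p-1}u$ in place of $u^p$. The equation is then locally Lipschitz in $(u,u')$, with linear growth in $u'$. This gives uniqueness, continuous dependence, and continuation for as long as $0<u\le1$. If $R_p<\infty$, then $u_p(R_p)=0$, and $u_p'(R_p)\neq0$ by uniqueness. The continued solution changes sign at $R_p$, and a sign change persists for nearby exponents.
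\end{proof}

Every solution is a rescaling of $u_p$. Hence, if $p\in\C$, there is exactly one solution of the Dirichlet problem in each ball and none in $\rN$. If $p\notin\C$, there is none in any ball, and $u_p$ is the only solution in $\rN$ up to rescaling. From now on $u=u_p$.

\subsection{The new variable and the energy}

Let $v(t)=r^\alpha u(r)$ for $t=\ln r<\ln R_p$, and let a dot denote $\mathrm{d}/\mathrm{d}t$. Multiplying \eqref{ODE} by $r^{\alpha+2}$ gives
\begin{equation}\label{EF}
r^{\alpha+2}u''=\ddot v-(2\alpha+1)\dot v+\alpha(\alpha+1)v=h\big(\sigma(v)-(N-1)\dot v\big),
\end{equation}
where $\sigma(v)=(N-1)\alpha v-v^p$. This is an autonomous system for $(v,w)=(v,\dot v)$, locally Lipschitz in the half-plane $v>0$.

We compare the last term of \eqref{EF} with its value at zero velocity. Let $\tau(v,w)\in[0,1]$ be the length of the set
\[
\{s\in[0,1]:\ \sigma(v)-s(N-1)w>0\}.
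\]
Since $h$ has slope $\kappa$ on $(0,\infty)$ and slope $1$ on $(-\infty,0)$,
\[
h(\sigma(v))-h\big(\sigma(v)-(N-1)w\big)=(1-\tau+\kappa\tau)(N-1)w=(d-1)w,
\]
where $d=(1-\tau)N+\tau\Nt$. Thus \eqref{EF} reads
\begin{equation}\label{osc}
\ddot v+b\,\dot v+g(v)=0,\qquad b=d-2-2\alpha,\qquad g(v)=\alpha(\alpha+1)v-h(\sigma(v)).
\end{equation}
With $G(v)=\int_0^vg$ and $E(v,w)=\frac12w^2+G(v)$, we obtain along every orbit
\begin{equation}\label{energy}
\dot E=-b\,\dot v^2,\qquad b=(1-\tau)(N-2-2\alpha)+\tau(\Nt-2-2\alpha).
\end{equation}
Note that $N-2-2\alpha$ has the sign of $p-p_\Delta$, and $\Nt-2-2\alpha$ has the sign of $p-p^p$. We write $E(t)$ for the energy of the orbit of $u_p$, and record three facts.

\begin{enumerate}[(A)]
\item \emph{The potential.} The quotient $g(v)/v=\alpha(\alpha+1)-h((N-1)\alpha-v^{p-1})$ increases strictly from $\alpha(\alpha+2-\Nt)$ to $+\infty$, and $\alpha<\Nt-2$ is equivalent to $p>p^s$. So $g>0$ on $(0,\infty)$ if $p\le p^s$. If $p>p^s$, then $g$ has a single positive zero $v_0$, which is continuous in $p$; the function $G$ decreases on $[0,v_0]$ and then increases to $+\infty$. Since $g(v_0)=0$ forces $\sigma(v_0)>0$, we have $\tau>0$ on the line $v=v_0$, and $\tau=1$ near $(v_0,0)$.

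\item \emph{The start of the orbit.} As $t\to-\infty$ we have $v\sim e^{\alpha t}$ and $\dot v\sim\alpha e^{\alpha t}$, so $E(t)\to0$. For $t$ near $-\infty$ we have $\sigma(v)>0$ because $v$ is small, and $\sigma(v)-(N-1)\dot v<0$ because $u''<0$. Hence $\dot v>0$ and $0<\tau<1$ for such $t$.

\item \emph{Nondegeneracy.} By (B) the orbit is neither constant nor periodic. By uniqueness, it never passes twice through the same point, and $\ddot v\ne0$ whenever $\dot v=0$.
\end{enumerate}

\subsection{An a priori bound}

We shall also use the positive functions $X=-ru'/u=\alpha-\dot v/v$ and $W=r^{2+a}u^{p-1}=v^{p-1}$. By \eqref{ODE},
\begin{equation}\label{XW}
\dot X=Y(X,W):=X(X+1)-h\big((N-1)X-W\big),\qquad \dot W=\big(2+a-(p-1)X\big)W .
\end{equation}
The function $Y$ is independent of $p$ and strictly increasing in $W$. The first assertion of the next lemma corresponds to \cite[Proposition 2.11]{MNP}.

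\begin{lem}\label{bound}
Let $R_p=\infty$. Then $X<\Nt-2$ on $\real$. If $v\to\ell\in[0,\infty]$ as $t\to\infty$, then $\ell<\infty$, $\dot v\to0$ and $g(\ell)=0$.
\end{lem}

\begin{proof}
We have $\dot X>Y(X,0)=X(X-(\Nt-2))$. If $X$ reached $\Nt-2$, it would exceed this value and then blow up in finite time, which is impossible.

If $\ell=\infty$, then $\dot X\to\infty$ by \eqref{XW}, although $X$ is bounded. So $\ell<\infty$. Then $\dot v=(\alpha-X)v$ is bounded, and so is $\ddot v$ by \eqref{osc}. Since $v$ converges, it follows that $\dot v\to0$. Now $\ddot v\to-g(\ell)$, so $g(\ell)=0$.
\end{proof}

\section{Classification of solutions}\label{s3}

Besides $\C$, we consider the sets
\begin{gather*}
\T=\{p>1:\ v\text{ has a local minimum}\},\qquad
\Sl=\{p>1:\ u_p\text{ is slow decaying}\},\\
\F=(1,\infty)\setminus(\C\cup\T\cup\Sl).
\end{gather*}
The sets $\T$ and $\Sl$ may overlap.

\subsection{Trapped solutions}

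The following non-crossing argument is standard; compare \cite[Lemma 2.1]{GIL}.

\begin{prop}\label{trap}
The set $\T$ is open and contained in $(p^s,\infty)$. If $p\in\T$, then $R_p=\infty$ and $u_p$ is slow or pseudo-slow decaying.
\end{prop}

\begin{proof}
By (C), $p\in\T$ if and only if $\dot v$ is negative at some time and positive at a later time. This is an open condition. At a local minimum $g(v)=-\ddot v<0$, so $p>p^s$ by (A).

Let $t_1<t_2$ be the first two critical points of $v$, a maximum and a minimum. Take $t_0<t_1$ with $v(t_0)=v(t_2)$. The arc of the orbit with $t_0\le t\le t_2$ consists of two graphs over $[v(t_2),v(t_1)]$, one on each side of the axis $w=0$. Together with the segment
\[
\{(v,w):\ v=v(t_2),\ 0<w<\dot v(t_0)\}
\]
they enclose a region, which the orbit enters just after $t_2$. The orbit cannot meet the arc again, by (C). Nor can it reach the segment from the right, since $\dot v>0$ there. Hence $v(t_2)\le v(t)\le v(t_1)$ for all $t\ge t_2$, which proves the last assertion.
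\end{proof}

\subsection{Slow decaying solutions}

We first apply LaSalle's invariance argument to \eqref{energy}. For $c<0$, let $K_c=\{(v,w):v>0,\ E(v,w)\le c\}$. By (A), this is a compact subset of the half-plane $v>0$.

\begin{lem}\label{converge}
Let $p>p^p$, and let $E(T)<c<0$ for some $T$. If $p\ge p_\Delta$, or if $\tau=1$ on $K_c$, then $p\in\Sl$.
\end{lem}

\begin{proof}
In both cases $b\ge\tau(\Nt-2-2\alpha)\ge0$ on $K_c$. So the orbit stays in $K_c$ after time $T$, $R_p=\infty$, and $E(t)$ decreases to a limit. The $\omega$-limit set of the orbit is invariant, and $E$ is constant on it. Any orbit $(z,\dot z)$ in this set therefore has $b\dot z\equiv0$, and solves $\ddot z+g(z)=0$ with negative energy. By (A), either $z\equiv v_0$, or $z$ oscillates in the well of $G$ and crosses $v_0$ with $\dot z\ne0$. The second case is excluded because $b>0$ at such a crossing. Thus $v\to v_0$.
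\end{proof}

\begin{prop}\label{slow}
The set $\Sl$ is open, and $[p_\Delta,\infty)\cap(p^p,\infty)\subset\Sl\subset(p^p,\infty)$.
\end{prop}

\begin{proof}
Let $p\ge p_\Delta$ and $p>p^p$. By (B) and \eqref{energy}, $E(-\infty)=0$ and $\dot E<0$ near $-\infty$. So $E$ takes a negative value, and $p\in\Sl$ by Lemma \ref{converge}.

Now let $p\in\Sl$. By Lemma \ref{bound} and (A), we have $p>p^s$, the orbit tends to $(v_0,0)$, and $\tau=1$ for large $t$. If $p\le p^p$, then $E(t)$ is eventually nondecreasing and tends to $G(v_0)$, the minimum of $E$. The orbit must then sit at $(v_0,0)$, contrary to (C). Hence $p>p^p$.

To see that this $p$ is an interior point, choose $0<v_-<v_0<v_+$ and $\delta>0$ such that $\sigma>(N-1)\delta$ on $[v_-,v_+]$. Then choose $c$ and $T$ with
\[
E(T)<c<\min\{0,\ G(v_-),\ G(v_+),\ G(v_0)+\delta^2/2\}.
\]
This is possible because $E(t)\to G(v_0)$. All these strict inequalities persist for nearby exponents. They imply $K_c\subset[v_-,v_+]\times[-\delta,\delta]$, and $\tau=1$ on this rectangle. So Lemma \ref{converge} applies to all nearby exponents.
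\end{proof}

\subsection{Fast decaying solutions}

\begin{prop}\label{fast}
Let $p\in\F$. Then:
\begin{enumerate}[(i)]
\item $p>p^s$, $\dot X>0$ on $\real$, and $X$ maps $\real$ onto $(0,\Nt-2)$;
\item $u_p$ is fast decaying, and
\begin{equation}\label{infinity}
\lim_{t\to\infty}\frac{W}{\Nt-2-X}=\frac{p(\Nt-2)-2-a}{\kappa}>0;
\end{equation}
\item $p$ lies strictly between $p_\Delta$ and $p^p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $v$ is defined on $\real$ and has no local minimum. By (C) it has at most one critical point, so it has a limit at $+\infty$. Since $p\notin\Sl$, Lemma \ref{bound} shows that the limit is $0$. Hence there is $t_1$ such that $\dot W>0$ for $t<t_1$ and $\dot W<0$ for $t>t_1$. At $t_1$ we have $\dot X=-\ddot v/v>0$ and $\alpha=X<\Nt-2$. In particular $p>p^s$.

At a zero of $\dot X$, the argument of $h$ in \eqref{XW} is positive. We may therefore differentiate, and find $\ddot X=\kappa\dot W$ there. So before $t_1$ the function $\dot X$ can cross zero only upwards, and after $t_1$ only downwards. A zero before $t_1$ would make $X$ decreasing at all earlier times, whereas $X>0=X(-\infty)$. A zero after $t_1$ would make $X$ decreasing at all later times.

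Whether or not such a later zero exists, $X$ is eventually monotone. As $X>\alpha$ after $t_1$, it has a limit $L\in[\alpha,\Nt-2]$. Since $W\to0$, we get $\dot X\to L(L-(\Nt-2))$, and so $L=\Nt-2$. But $X<\Nt-2$, so $X$ is not eventually decreasing. Thus $\dot X$ has no zero.

(ii) For large $r$ the argument of $h$ is positive, so $ru''+(\Nt-1)u'=-\kappa r^{1+a}u^p$. The functions $Wu=r^{2+a}u^p$ and $(\Nt-2-X)u=(\Nt-2)u+ru'$ both tend to $0$. Their derivatives with respect to $r$ are
\[
(2+a-pX)\,r^{1+a}u^p\qquad\text{and}\qquad-\kappa\,r^{1+a}u^p .
\]
L'H\^opital's rule gives \eqref{infinity}, the limit being positive because $p(\Nt-2)>p\alpha>2+a$. Since $X\to\Nt-2>\alpha$, the functions $v$, $\dot v$ and $W$ decay exponentially as $t\to\infty$. Hence
\[
\frac{\mathrm{d}}{\mathrm{d}t}\ln\big(r^{\Nt-2}u\big)=\Nt-2-X=O(W)
\]
is integrable at $+\infty$, and $u$ is fast decaying.

(iii) We have $\dot v\in L^2(\real)$ and $E(\pm\infty)=0$. Integrating \eqref{energy} over $\real$ gives
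\begin{equation}\label{average}
2+2\alpha=\frac{\int_\real d\,\dot v^2\rmd t}{\int_\real\dot v^2\rmd t}.
\end{equation}
The function $d$ lies between $N$ and $\Nt$. By (B) it does so strictly, with $\dot v>0$, near $-\infty$. So $N-2-2\alpha$ and $\Nt-2-2\alpha$ are nonzero and have opposite signs, which is the assertion.
\end{proof}

\section{The critical exponent}\label{s4}

\subsection{Uniqueness and existence}

\begin{prop}\label{unique}
The set $\F$ has at most one element.
\end{prop}

\begin{proof}
Suppose that $p<q$ both belong to $\F$. By Proposition \ref{fast}(i), along each of the two solutions $W$ is a $C^1$ function of $x=X\in(0,\Nt-2)$. Call these functions $W_p$ and $W_q$, and set
\[
Y_p=Y(x,W_p(x))>0,\qquad Y_q=Y(x,W_q(x))>0,\qquad D=\ln(W_p/W_q).
\]
By \eqref{XW},
\begin{equation}\label{compare}
D'(x)=\frac{(q-p)\,x}{Y_p}+\big(2+a-(q-1)x\big)\Big(\frac1{Y_p}-\frac1{Y_q}\Big).
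\end{equation}
At a zero of $D$ we have $Y_p=Y_q$, hence $D'>0$. So $D$ stays positive to the right of any zero. On the other hand, \eqref{infinity} shows that $D<0$ near $x=\Nt-2$. Therefore $D<0$, and so $Y_p<Y_q$, on the whole interval.

Now \eqref{compare} gives $D'>0$ for small $x$, whence $D(0^+)<0$. But \eqref{origin} says that $W/X\to N+a$ as $r\to0$ for both exponents, so $D(0^+)=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{critical}
There is an exponent $p^*>p^s$, strictly between $p_\Delta$ and $p^p$, such that
\[
\C=(1,p^*),\qquad\F=\{p^*\},\qquad\T\cup\Sl=(p^*,\infty).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{IVP} and Propositions \ref{trap} and \ref{slow}, the sets $\C$ and $\T\cup\Sl$ are open and disjoint, and the second contains all large $p$. The first contains $(1,p^s]$, because $\T$, $\Sl$ and $\F$ lie in $(p^s,\infty)$. Since $(1,\infty)$ is connected, $\F$ is nonempty. So $\F=\{p^*\}$ by Proposition \ref{unique}, and Proposition \ref{fast} gives the bounds on $p^*$. By connectedness again, each of the intervals $(1,p^*)$ and $(p^*,\infty)$ lies in just one of the two open sets. The former meets $\C$ and the latter meets $\Sl$.
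\end{proof}

Identity \eqref{mean} is \eqref{average} at $p=p^*$.

\subsection{The $\M^+$ and $\M^-$ cases}

For either operator we take $p^*_{a\pm}=p^*$. Theorem \ref{critical} and the paragraph after Lemma \ref{IVP} give existence and uniqueness of $U$ for $p\ge p^*$, as well as items (i) and (v) of both theorems. Item (ii) follows from Proposition \ref{fast}. For $p>p^*$ we have $p\in\T\cup\Sl$, so $U$ is slow or pseudo-slow decaying by Proposition \ref{trap}. The rest depends only on the order of $p_\Delta$ and $p^p$.

\begin{proof}[Proof of Theorem \ref{Th+}]
Here $\Nt<N$, so $p_\Delta<p^p$, and Theorem \ref{critical} gives $\max\{p^s,p_\Delta\}<p^*<p^p$. By Proposition \ref{slow}, $\Sl=(p^p,\infty)$. This proves (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-}]
Here $\Nt>N$, so $p^p<p_\Delta$, and Theorem \ref{critical} gives $p^p<p^*<p_\Delta$. By Proposition \ref{slow}, $\Sl$ is an open set containing $[p_\Delta,\infty)$. It thus contains $(p_\Delta-\varepsilon,\infty)$ for some $\varepsilon\in(0,p_\Delta-p^*)$. This proves (iv), and (iii) was obtained above.
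\end{proof}

\end{document}
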